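\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.6cm]{geometry}
\usepackage[labelsep=period]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcolumntype{R}[1]{>{\raggedright\arraybackslash}p{#1}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfe}{\mathbf{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{R}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}

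\title{A short proof of the classification of symmetric spreads\\ of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric spread of a complete graph is an arc-transitive graph with an invariant vertex partition in which any two blocks are joined by a single edge. Fang, Fang, Xia and Zhou classified these graphs and the associated designs by a long case analysis, part of it done by computer. We give a short proof by hand. One lemma finds all examples for the linear groups of degree two and the unitary, Suzuki and Ree groups, and another does so for the affine groups of linear, symplectic and $G_2$ type. Connectedness is decided by a congruence and a parity argument.
\end{abstract}

\section{Introduction}

In a symmetric graph any arc, that is, any ordered pair of adjacent vertices, can be moved to any other by an automorphism. When the group is imprimitive on the vertices, one studies such a graph through its quotient and the edges that run between two blocks. This paper concerns the case in which the quotient is complete and these edges are as few as possible.

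All graphs and groups are finite. A graph $\Ga$ is \emph{$G$-symmetric} if $G\le\Aut(\Ga)$ is transitive on its vertices and on its arcs. If $G$ also preserves a partition $\BB$ of the vertex set whose blocks $B$ satisfy $1<|B|<|V(\Ga)|$, then $(\Ga,G,\BB)$ is a \emph{symmetric triple}. If any two distinct blocks are joined by exactly one edge, we call the triple a \emph{spread} of a complete graph, following \cite{GL}. Gardiner and Praeger \cite[Section 4]{GP} treated spreads of valency $1$, and Zhou \cite{Zhou} turned the general problem into one about designs. It was solved by Fang, Fang, Xia and Zhou \cite{FFXZ}, whose two main theorems we reprove. The terms relating to flags are defined in Section~\ref{ss:flag}.

\begin{theorem}[\cite{FFXZ}]\label{thm:graphs}
Up to isomorphism, the spreads $(\Ga,G,\BB)$ of complete graphs are exactly the following.
\begin{itemize}
\item[\rm(a)] $G$ is any $2$-transitive group of degree $u\ge3$, and $\Ga\cong\binom u2\cdot K_2$ is the graph on the ordered pairs of distinct points in which each pair is joined to its reverse.
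\item[\rm(b)] $G$ and $\Ga$ are a group and its flag graph from Theorem~\ref{thm:designs}.
\end{itemize}
In both cases two vertices lie in the same block of $\BB$ when they have the same first entry.
\end{theorem}

\begin{theorem}[\cite{FFXZ}]\label{thm:designs}
Let $G\le\Sym(V)$ be $2$-transitive of degree $u$, and let $\DD$ be a $G$-block-transitive $2$-$(u,r+1,\lambda)$ design on $V$ with $r>1$. At most one $G$-orbit on the flags of $\DD$ is $1$-feasible. There is such an orbit $\Om$ if and only if $\DD=(V,L^G)$, where $L=P\cup\{\s\}$ and $(G,P)$ is as in Table~\ref{tab:as} or Table~\ref{tab:aff}. In that case $\Om=(\s,L)^G$, and there is exactly one $G$-flag graph $\Ga$ on $\Om$. Its arcs are all the pairs $((\alpha,M),(\beta,N))\in\Om\times\Om$ with $\alpha\ne\beta$ and $\alpha,\beta\in M\cap N$. It has order $u(u-1)/r$ and valency $r$, and its connectedness is as shown in the tables.
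\end{theorem}

\begin{table}[!ht]
\centering\small
\begin{tabular}{l|R{3.2cm}|R{1.9cm}|l|R{4.2cm}}
\hline
 & $G$ & $P$ & $\DD$ & $\Ga$\\ \hline
(a) & $A_7$, $u=15$ & line minus $\s$ & $\PG(3,2)$ & $35\cdot K_3$\\ \hline
(b) & $\soc(G)=\PSL(d,q)$, $d\ge3$ & line minus $\s$ & $\PG(d-1,q)$ & $\frac{(q^d-1)(q^{d-1}-1)}{(q^2-1)(q-1)}\cdot K_{q+1}$\\ \hline
(c) & $\soc(G)=\PSU(3,q)$, $q\ge3$ & $\tau^Z$ & $2$-$(q^3+1,q+1,1)$ & $(q^4-q^3+q^2)\cdot K_{q+1}$\\ \hline
(d) & $\soc(G)=\Sz(q)$, $q=2^{2m+1}>2$ & $\tau^Z$ & $2$-$(q^2+1,q+1,q+1)$ & connected, order $q(q^2+1)$\\ \hline
(e) & $\Ree(q)\unlhd G$, $q=3^{2m+1}\ge3$ & $\tau^Y$ & $2$-$(q^3+1,q+1,1)$ & $(q^4-q^3+q^2)\cdot K_{q+1}$\\ \cline{3-5}
 & & $\tau^Z$ & $2$-$(q^3+1,q+1,q+1)$ & order $q^2(q^3+1)$; connected if $q>3$, three components if $q=3$\\ \cline{3-5}
 & & $\tau^{YZ}$ & $2$-$(q^3+1,q^2+1,q^2+1)$ & connected, order $q(q^3+1)$\\ \cline{2-5}
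 & $\Ree(3)$ & $\tau^{Q\cap G'}$ & $2$-$(28,10,10)$ & three components\\ \hline
\end{tabular}
\caption{Almost simple groups. Here $\s,\tau$ are distinct points, and $Q,Y,Z$ are the subgroups of $G_\s$ defined in Section~\ref{ss:rank1}.}\label{tab:as}
\end{table}

\begin{table}[!ht]
\centering\small
\begin{tabular}{l|R{4.3cm}|R{3.3cm}|R{2.3cm}|R{3.2cm}}
\hline
 & $V$ and $G_0$ & $P$ & $\lambda$ & $\Ga$\\ \hline
(f) & $\FF_q$; $G_0\le\GammaL(1,q)$, $q=p^d$ & $\FF_{p^t}^\times$, for a subfield $\FF_{p^t}$ & $1$ & $\frac{q(q-1)}{p^t(p^t-1)}\cdot K_{p^t}$\\ \cline{3-5}
 & & any other union of cosets of the form \eqref{eq:cosets} & $r+1$ & connected if and only if $q\equiv3\pmod4$ and $P$ is the group of squares; then of order $2q$\\ \hline
(g) & $\FF_q^n$; $S\unlhd G_0\le\GammaL(n,q)$, with $S=\SL(n,q)$ ($n\ge2$), $\Sp(n,q)$ ($n\ge4$ even) or $G_2(q)$ ($n=6$, $q>2$ even) & $M\bfe$, with $M\le\FF_q^\times$ & $1$ if $M\cup\{0\}$ is a field, otherwise $r+1$ & disconnected\\ \hline
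(h) & $\FF_3^6$; $G_0\cong\SL(2,13)$ & $\bfe^H$, with $G_{0,\bfe}<H<G_0$ & $1$ if $L$ is a subspace, otherwise $r+1$ & disconnected\\ \hline
(i) & $\FF_p^2$, $p=5,7,11,19,23,29,59$; $\SL(2,3)$ or $\SL(2,5)$ is normal in $G_0$ & as in (h) & as in (h) & disconnected\\ \hline
(j) & $\FF_3^4$; $\SL(2,5)$ or an extraspecial group of order $32$ is normal in $G_0$ & as in (h) & as in (h) & disconnected\\ \hline
\end{tabular}
\caption{Affine groups. Here $\s=0$, $\bfe$ is a nonzero vector, and $1<r=|P|<u-1$.}\label{tab:aff}
\end{table}

As in \cite{FFXZ}, the main task is to find the blocks of imprimitivity of a point stabilizer in each $2$-transitive group. There this is done mostly by adding orbit lengths and testing the resulting sets. That leads to polynomial equations for the Ree groups and to octonion calculations for $G_2(q)$. Connectedness is obtained from the subgroup lists of the Suzuki and Ree groups, and from {\sc Magma} for $\Ree(3)$ and rows (h)--(j). We replace these steps by four short arguments.
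\begin{itemize}
\item For the groups of Lie rank one, a nontrivial block comes from a subgroup of the Frattini subgroup of a Sylow subgroup, apart from the case of $\Ree(3)$ (Lemma~\ref{lem:frattini}).
\item For the Suzuki and Ree groups, a congruence modulo $q$ settles connectedness for all $q$ at once (Lemma~\ref{lem:gen}).
\item If $-1\in G_0$ in the affine case, a connected example must have $u\equiv3\pmod4$ (Lemma~\ref{lem:parity}). This disposes of rows (h)--(j).
\item The three families in row (g) are handled together by the maximality of a parabolic subgroup (Lemma~\ref{lem:line}).
\end{itemize}
After proving their theorem, the authors of \cite{FFXZ} are also able to tabulate, by computer, how many designs occur in rows (h)--(j). Those numbers are not part of the statement above, and we neither use nor recompute them.

The examples with $\lambda=1$ go back to Kantor's classification of $2$-transitive linear spaces \cite{Kantor}. The components of a spread colour the edges of a complete graph, which links the subject to Sibley's classification of $2$-transitive edge colourings \cite{Sibley}. Neither classification is used here. Related designs for the Suzuki and Ree groups are studied in \cite{Alavi}, and other symmetric graphs with complete quotients in \cite{CFZ,FZZ,GP2}.

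\section{Preliminaries}

\subsection{Notation and terminology}

Groups act on the right. Designs have no repeated blocks, and a \emph{flag} is a pair $(\alpha,M)$ consisting of a point and a block containing it. We write $n_2$ for the largest power of $2$ dividing $n$. Throughout, $G$ is $2$-transitive on a set $V$ of size $u$, the points $\s,\tau\in V$ are distinct, and $g$ is any element of $G$ that interchanges them.

\subsection{Flag graphs}\label{ss:flag}

The following definitions are from \cite{Zhou}. Let $\DD$ be a $G$-block-transitive design on $V$. For a $G$-orbit $\Om$ of flags, let $\Om(\alpha)$ be the set of its flags with first entry $\alpha$. The orbit is \emph{$1$-feasible} if $|\Om(\s)|\ge2$, the group $G_{\s,M}$ is transitive on $M\setminus\{\s\}$ for each $(\s,M)\in\Om$, and these sets $M\setminus\{\s\}$ are pairwise disjoint. Put
\[
\Xi=\{((\alpha,M),(\beta,N))\in\Om\times\Om : \alpha\neq\beta,\ \alpha,\beta\in M\cap N\}.
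\]
A \emph{$G$-flag graph} on $\Om$ is a graph with vertex set $\Om$ whose arcs form a self-paired $G$-orbit in $\Xi$.

Let $P$ be a block of imprimitivity of $G_\s$ on $V\setminus\{\s\}$ with $\tau\in P$ and $r=|P|<u-1$. Set
\[
L=P\cup\{\s\},\qquad H=G_{\s,P},\qquad \DD_P=(V,L^G),\qquad \Om_P=(\s,L)^G.
\]
Then $P=\tau^H$, and $P\mapsto H$ is a bijection from these blocks to the subgroups $H$ with $G_{\s,\tau}\le H<G_\s$ \cite[Theorem 1.5A]{DM}. As $G$ is $2$-transitive, $\DD_P$ is a $2$-design.

The images of $P$ under $G_\s$ partition $V\setminus\{\s\}$, so $\Om_P$ is $1$-feasible. Moreover, for distinct $\alpha,\beta\in V$ there is exactly one flag $(\alpha,M)\in\Om_P$ with $\beta\in M$. Call it $[\alpha,\beta]$. Then $\Xi$ consists of the pairs $([\alpha,\beta],[\beta,\alpha])$, so it is a single self-paired orbit. Hence $\Om_P$ carries exactly one $G$-flag graph $\Ga_P$. This graph has order $u(u-1)/r$ and valency $r$, and the only edge between $\Om_P(\alpha)$ and $\Om_P(\beta)$ is $\{[\alpha,\beta],[\beta,\alpha]\}$. So $\Ga_P$, with $G$ and the blocks $\Om_P(\alpha)$, is a spread. The graph and the design do not change if $G$ is replaced by a $2$-transitive subgroup.

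\subsection{Preliminary results}

The next two lemmas are essentially in \cite{Zhou,FFXZ}. We include their proofs.

\begin{lemma}\label{lem:dict}
Every pair $(\DD,\Om)$ with $\Om$ $1$-feasible has the form $(\DD_P,\Om_P)$. Every spread of a complete graph is isomorphic to one of the spreads $\Ga_P$.
\end{lemma}

\begin{proof}
If $\Om$ is $1$-feasible, the sets $M\setminus\{\s\}$ with $(\s,M)\in\Om$ form a $G_\s$-invariant partition of $V\setminus\{\s\}$ with at least two parts. Take $P$ to be the part containing $\tau$.

Now let $(\Ga,G,\BB)$ be a spread, and put $V=\BB$. By arc-transitivity no edge lies inside a block, so the arcs correspond bijectively to the ordered pairs of distinct blocks. Thus $G$ is $2$-transitive and faithful on $V$. For a vertex $x$ in a block $\alpha$, let $P_x$ be the set of blocks containing a neighbour of $x$. The sets $P_x$ with $x\in\alpha$ form a $G_\alpha$-invariant partition of $V\setminus\{\alpha\}$ into $|\alpha|\ge2$ parts. Let $P$ be the part containing $\tau$ when $\alpha=\s$. Then $x\mapsto(\alpha,P_x\cup\{\alpha\})$ is a $G$-equivariant bijection onto $\Om_P$. It sends the edge between $\alpha$ and $\beta$ to $\{[\alpha,\beta],[\beta,\alpha]\}$.
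\end{proof}

The case $r=1$ is Theorem~\ref{thm:graphs}(a). From now on $1<r<u-1$, and we call such a block $P$ a \emph{cell}.

\begin{lemma}\label{lem:basic}
Let $P$ be a cell.
\begin{itemize}
\item[\rm(a)] If $L^g=L$, then $\lambda=1$ and $\Ga_P\cong\frac{u(u-1)}{r(r+1)}\cdot K_{r+1}$. Otherwise $\lambda=r+1$.
\item[\rm(b)] $\Om_P$ is the only $1$-feasible orbit on the flags of $\DD_P$.
\item[\rm(c)] $\Ga_P$ has $|G:\la H,g\ra|$ components.
\end{itemize}
\end{lemma}

\begin{proof}
The orbits of $H$ on $L$ are $\{\s\}$ and $P$, so either $G_L$ is transitive on $L$ or $G_L=H$.

In the first case every flag lies in $\Om_P$. This gives (b) and $\lambda=1$. Hence $L^g=L$, and two flags are adjacent exactly when they are distinct and have the same block.

In the second case $L^g\ne L$. The design has $|G:H|=u(u-1)/r$ blocks of size $r+1$, so $\lambda=r+1$. Any other orbit contains a flag $(\alpha,L)$ with $\alpha\neq\s$. As $G_L$ fixes $\s$ and $|L|\ge3$, the group $G_{\alpha,L}$ is intransitive on $L\setminus\{\alpha\}$. So this orbit is not $1$-feasible.

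Finally, $H$ is the stabilizer of the vertex $[\s,\tau]$ and is transitive on its neighbours, while $g$ interchanges it with the neighbour $[\tau,\s]$. So $\la H,g\ra$ is the stabilizer of its component.
\end{proof}

\subsection{Methodology}

Both theorems are now reduced to listing the cells, deciding whether $L^g=L$, and examining $\la H,g\ra$. We go through the classification of the $2$-transitive groups (see \cite{Kantor}, \cite[Section 7.7]{DM} and \cite[Appendix 1]{Liebeck}). The standard facts needed about each group are stated where they are used.

\section{Almost simple case}

Suppose that $\soc(G)$ is nonabelian. Put $X=\soc(G)$, except that $X=G$ when $G=\Ree(3)$ has degree $28$. Then $X$ is $2$-transitive, and it is one of the groups in the two subsections below.

\subsection{Groups settled by orbit lengths}

Here we argue as in \cite{FFXZ}. The orbits of $X_{\s,\tau}$ on $V\setminus\{\s,\tau\}$ have the following lengths \cite{Kantor}.
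\[
\begin{array}{l|l|l}
X & u & \text{orbit lengths}\\ \hline
A_u \text{ or a Mathieu group ($3$-transitive)} & u & u-2\\
\PSL(2,11) & 11 & 3,\ 6\\
\mathrm{HS} & 176 & 12,\ 72,\ 90\\
\mathrm{Co}_3 & 276 & 112,\ 162\\
\Sp(2d,2),\ d\ge3 & 2^{2d-1}\pm2^{d-1} & 2^{2d-2},\ u-2-2^{2d-2}\\
A_7<\PSL(4,2) & 15 & 1,\ 12\\
\PSL(d,q),\ d\ge3 & (q^d-1)/(q-1) & q-1,\ u-q-1
\end{array}
\]
A cell consists of $\tau$ and some of these orbits, and its size is a proper divisor of $u-1$. This excludes the first four rows. In the fifth, $u-1$ is odd. The size $1+2^{2d-2}$ exceeds $(u-1)/3$, and the size $u-1-2^{2d-2}$ is coprime to $u-1$, so again there is no cell. In the last two rows the long orbit is too large to lie in a cell, and the short one is the rest of the projective line through $\s$ and $\tau$. Since $G$ preserves the lines, this does give a cell, with $\lambda=1$. We obtain rows (a) and (b).

\subsection{$X=\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$ or $\Ree(q)$}\label{ss:rank1}

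Let $p$ be the characteristic. We use the following structure of these groups; see \cite[Section 7.7]{DM} and \cite{Suzuki,Ward}. We have $X_\s=Q\rtimes C$, where $C=X_{\s,\tau}$ is cyclic and $Q$ is a Sylow $p$-subgroup acting regularly on $V\setminus\{\s\}$. Put $Z=Z(Q)$. Write $\FF[i]$ for the additive group of a field $\FF$, on which $C$ induces the multiplications by the subgroup of index $i$ in $\FF^\times$. The Frattini subgroup $\Phi(Q)$ and its quotient are as follows.
\[
\begin{array}{l|l|l|l}
X & u & Q/\Phi(Q) & \Phi(Q)\\ \hline
\PSL(2,q) & q+1 & \FF_q[\gcd(2,q-1)] & 1\\
\PSU(3,q),\ q\ge3 & q^3+1 & \FF_{q^2}[\gcd(3,q+1)] & Z\cong\FF_q[1]\\
\Sz(q),\ q>2 & q^2+1 & \FF_q[1] & Z\cong\FF_q[1]\\
\Ree(q),\ q>3 & q^3+1 & \FF_q[1] & Y\times Z\cong\FF_q[2]\times\FF_q[1]
\end{array}
\]
For every Ree group, including $\Ree(3)$, the Sylow $2$-subgroups are abelian, $|C|=q-1$, and the involution $t$ of $C$ inverts $Z$. The subgroup $Y$ is $C_Q(t)$, of order $q$. The group $X=\Ree(3)\cong\mathrm{P}\GammaL(2,8)$ has socle $X'$ of index $3$ and point stabilizer $9{:}6$ \cite{Atlas}. Here $Q=A\rtimes Y$, where $A=Q\cap X'$ is cyclic of order $9$ and is inverted by $t$, and $Z$ is the subgroup of order $3$ in $A$.

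Since $G_\s=Q\rtimes G_{\s,\tau}$, the cells are the sets $\tau^U$ with $1<U<Q$ and $U$ normalized by $G_{\s,\tau}$.

\begin{lemma}\label{lem:frattini}
There is no such $U$ for $\PSL(2,q)$. For $\PSU(3,q)$ and $\Sz(q)$ the only one is $Z$. For $\Ree(q)$ they are $Y$, $Z$ and $YZ$, together with $A$ when $q=3$.
\end{lemma}

\begin{proof}
The group $G_{\s,\tau}$ normalizes $Q$, $C$ and $X'$, so it normalizes each listed subgroup.

Conversely, let $U$ be normalized by $C$, and suppose first that $X\ne\Ree(3)$. Each section $\FF[i]$ in the table is irreducible under $C$. Indeed, an invariant subgroup is a vector space over the field generated by the multipliers, and this field is $\FF$ because there are more than $\sqrt{|\FF|}-1$ multipliers. As $U\Phi(Q)\neq Q$, it follows that $U\le\Phi(Q)$. This settles all groups but the Ree groups.

For these we have $U\le YN$, where $N=Z$ if $q>3$ and $N=A$ if $q=3$. If $yx\in U$ with $y\in Y$ and $x\in N$, then $(yx)^t=yx^{-1}\in U$. So $x^2\in U$, and hence $x,y\in U$. Thus $U=(U\cap Y)(U\cap N)$. The first factor is $1$ or $Y$, and the second is $1$, $Z$ or $N$.
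\end{proof}

For $\PSU(3,q)$, the Hermitian unital is a $G$-invariant $2$-$(q^3+1,q+1,1)$ design. Its block through $\s$ and $\tau$ yields a cell, which must be $\tau^Z$. This is row (c).

From now on take $g\in X$. For a Ree group and $U=Y$, the set $L$ is the set of fixed points of $t$. The element $g$ normalizes $C$, so it centralizes $t$ and preserves $L$. Thus $\lambda=1$, which is the first line of row (e). In all remaining cases $U\ge Z$.

\begin{lemma}\label{lem:gen}
If $X=\Sz(q)$ or $\Ree(q)$, and $U\ge Z$, then $J=\la U,C,g\ra$ contains $X'$.
\end{lemma}

\begin{proof}
Let $\Delta=\s^J$ and $m=|\Delta|>1$. Then $|J|=m\,|J\cap Q|\,|C|$, and this divides $|X|=u\,|Q|\,|C|$. Since $Z$ is semiregular on $\Delta\setminus\{\s\}$, we have $m\equiv1\pmod q$, and therefore $m$ divides $u$.

Suppose that $m<u$. Then $u=(1+aq)(1+bq)$ with $m=1+aq$ and $a,b\ge1$. This is impossible for $u=q^2+1$. So $X=\Ree(q)$ and $q^2=a+b+abq$. Hence $q\mid a+b$ and $ab<q$, which gives
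\[
q\le a+b\le ab+1\le q.
\]
It follows that $\{a,b\}=\{1,q-1\}$, so $m$ is $q+1$ or $q^2-q+1$. Now $J$ contains $X_{\{\s,\tau\}}=\la C,g\ra$, of order $2|C|$, and $|Q|$ is odd. So $m$ is even. Thus $m=q+1$ and $\Delta=\{\s\}\cup\tau^Z$.

As $t$ inverts $Z$, its only fixed points in $\Delta$ are $\s$ and $\tau$. A Sylow $2$-subgroup of $J$ containing $t$ is abelian, so it lies in $X_{\{\s,\tau\}}$. Its order is therefore at most $(2(q-1))_2=4$. But $|J|$ is divisible by $(q+1)(q-1)$, and hence by $8$. This is a contradiction.

So $J$ is transitive and $X=X_\s J$. Since $Z\unlhd X_\s$ and $Z\le J$, the group $J$ contains every conjugate of $Z$ in $X$. Hence it contains the socle $X'$.
\end{proof}

In particular $J$ does not preserve $L$. As $U$ and $C$ do, we have $L^g\neq L$ and $\lambda=|U|+1$. By Lemma~\ref{lem:basic}(c) applied to $X$, the graph has $|X:J|$ components. It is therefore connected when $X$ is simple. For $X=\Ree(3)$, the group $\la C,g\ra$ has order $4$ and so lies in $X'$. Hence there are three components if $U=Z$ or $A$, and one if $U=YZ$. This completes rows (d) and (e).

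\section{Affine case}

Now let $V$ be a vector space with $u=p^d$ elements, and let $G=V\rtimes G_0$. Take $\s=0$ and $\tau=\bfe$, and write $V^\#=V\setminus\{0\}$. By Hering's theorem one of the following holds.
\begin{itemize}
\item[(i)] $G_0\le\GammaL(1,u)$.
\item[(ii)] $G_0$ is as in row (g), with $S$ acting naturally and transitively on $V^\#$.
\item[(iii)] $G_0$ contains a subgroup $S$ that is transitive on $V^\#$, where either $u=16$ and $S\cong A_6$ or $A_7$, or $u=64$ and $S=G_2(2)'\cong\PSU(3,3)$.
\item[(iv)] $G_0$ is as in row (h), (i) or (j).
\end{itemize}
We begin with two lemmas that hold for any cell $P$.

\begin{lemma}\label{lem:additive}
Suppose that some $z\in G_0$ acts as $-1$ on $P$. Then $\lambda=1$ if and only if $L$ is an additive subgroup of $V$.
\end{lemma}

\begin{proof}
For $a\in P$, the map $x\mapsto a+x^z$ interchanges $0$ and $a$ and sends $L$ to $a-L$. By Lemma~\ref{lem:basic}(a), $\lambda=1$ if and only if $a-L=L$ for all $a\in P$. This holds if $L$ is a subgroup. Conversely, suppose it holds. Given $b\in P$, choose $a\in P\setminus\{b\}$. Then $a-b\in P$, so $-b=(a-b)-a\in L$. Thus $L-L\subseteq L$.
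\end{proof}

The count of components in the next lemma follows the calculation for $\GammaL(1,q)$ in \cite[Section 4.1]{FFXZ}. Its last step is the usual argument that a $2$-homogeneous group of even order is $2$-transitive.

\begin{lemma}\label{lem:parity}
Suppose that $-1\in G_0$. Let $W$ be the additive group generated by $P$ if $-1\in H$, and by $P-P$ otherwise. Then $\Ga_P$ has $|V:W|\,|G_0:\la H,-1\ra|$ components. It is connected if and only if $V^\#$ is the disjoint union of $P$ and $-P$. In that case $|H|$ is odd and $u\equiv3\pmod4$.
\end{lemma}

\begin{proof}
Take $g:x\mapsto\bfe-x$ and $J=\la H,g\ra$. For $h\in H$, the element $gh^{-1}gh$ is the translation by $\bfe^h-\bfe$. If $-1\in H$, then $J$ also contains the translation by $\bfe$. So the translations by $W$ form a normal subgroup of $J$. Modulo this subgroup, $g$ commutes with $H$, and $g$ equals $-1$ when $-1\in H$. Hence $|J|=|W|\,|\la H,-1\ra|$, which gives the count.

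The subgroup $W$ is nonzero and invariant under $\la H,-1\ra$. So $\Ga_P$ is connected exactly when $\la H,-1\ra=G_0$. Since $H\ne G_0$, this says that $V^\#$ is the disjoint union of $P$ and $-P$. In that case $H$ preserves both sets, so no element of $H$ negates a nonzero vector. An involution $h$ negates every vector $x-x^h$, so $H$ contains no involution. Thus $|H|$ is odd, and so is $|P|=(u-1)/2$.
\end{proof}

\subsection{$G_0\le\GammaL(1,q)$, $q=p^d$}

Take $V=\FF_q$ and $\bfe=1$, so that $G_{0,1}\le\Aut(\FF_q)$. Identify $\FF_q^\times$ with the group of scalar maps, and put $A=G_0\cap\FF_q^\times$. Then $q-1$ divides $|G_0|$, which divides $d|A|$. For odd $p$ we have $(q-1)_2\ge2d_2$, and $(q-1)_2\ge4d_2$ if $d$ is even. Hence $-1\in G_0$ in all cases, and $A$ has an element of order $4$ if $p$ is odd and $d$ is even.

The $i$th power of a map $h:x\mapsto wx^\psi$ is $x\mapsto w_ix^{\psi^i}$, where $w_0=1$ and $w_i=ww^\psi\cdots w^{\psi^{i-1}}$. The following description is the one found in \cite[Section 4.1]{FFXZ}.

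\begin{lemma}
The blocks of imprimitivity of $G_0$ containing $1$ are exactly the sets
\begin{equation}\label{eq:cosets}
P=Kw_0\cup Kw_1\cup\dots\cup Kw_{j-1},
\end{equation}
where $K\le A$, the map $h:x\mapsto wx^\psi$ lies in $G_0$, the group $\la\psi\ra$ contains $G_{0,1}$ with index $j$, and $w_j\in K$.
\end{lemma}

\begin{proof}
Every subgroup of $\FF_q^\times$ is normal in $\GammaL(1,q)$, and $\Aut(\FF_q)$ is cyclic. So the subgroups of $G_0$ are the groups $H=K\la h\ra$ with $K\le A$ and $h\in G_0$, and we may take $K=H\cap A$. If $H\ge G_{0,1}$, then $G_{0,1}=\la\psi^j\ra$ for $j$ as stated, and $w_j=\psi^{-j}h^j\in K$. Conversely, these conditions put $\psi^j$ in $K\la h\ra$. As $Kw_{i+j}=Kw_i$, the orbit $1^H$ is \eqref{eq:cosets}.
\end{proof}

In particular, every subgroup of $\FF_q^\times$ is a block, since $\GammaL(1,q)$ permutes its cosets. The next lemma is due to Kantor \cite[Proposition 4.1]{Kantor}. We give a direct proof.

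\begin{lemma}\label{lem:subfield}
We have $\lambda=1$ if and only if $L$ is a subfield of $\FF_q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:additive}, it suffices to show that $L$ is a field whenever it is an additive group, say of order $p^t$. We use the following fact.
\begin{itemize}
\item[$(*)$] If $T\le G_0$ contains no nontrivial scalar, then $|T|$ divides $|G_{0,1}|$.
\end{itemize}
Indeed, $T$ is generated by a map $x\mapsto wx^\psi$ in which $w$ has norm $1$ over the fixed field of $\psi$. By Hilbert's Theorem 90, this map fixes a nonzero vector.

Put $K=H\cap A$. Applying $(*)$ to the Sylow subgroups of $H$ shows that every prime divisor of $|H:G_{0,1}|=p^t-1$ divides $|K|$. The additive span of $K$ is a field $\FF_{p^f}$ contained in $L$. Suppose that $f<t$. Every prime divisor of $p^t-1$ then divides $p^f-1$. By Zsigmondy's theorem \cite{Zs}, this requires that $p^t=64$, or that $t=2$ and $p+1$ is a power of $2$. The first case would give $21\mid2^f-1$ with $f<6$, which is false. So $t=2$, $f=1$ and $p\equiv3\pmod4$. Then $|K|_2=2$ and $8\mid p^t-1$, and $d$ is even.

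A Sylow $2$-subgroup of $H$ now has the form $\la-1,h\ra$, and its order is at least $8|G_{0,1}|_2$. By $(*)$ we have $-1\in\la h\ra$, so this subgroup is cyclic. Hence $-1$ is the only involution in $H$, and $|G_{0,1}|$ is odd. Take $y\in H$ of order $8$ and $\iota\in A$ of order $4$. Then $y^2$ commutes with $\iota$, and $y^4=\iota^2=-1$. Also $y^2$ is not a scalar, because $|K|_2=2$. So $\iota y^2$ is a nonscalar involution in $G_0$, contrary to $(*)$.
\end{proof}

If $\Ga_P$ is connected, then by Lemma~\ref{lem:parity} we have $q\equiv3\pmod4$ and $|P|=(q-1)/2$, and $|H|$ is odd. So $H$ preserves both cosets of the group of squares, and $P$ is that group. Conversely, if $q\equiv3\pmod4$ and $P$ is the group of squares, then $-P$ is its complement in $V^\#$, so $\Ga_P$ is connected. This completes row (f). The condition on $q$ says that $p\equiv3\pmod4$ and $d$ is odd.

\subsection{$G_0\unrhd S$, with $S=\SL(n,q)$, $\Sp(n,q)$ or $G_2(q)$}

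Let $N$ be the stabilizer in $S$ of the $1$-space $\la\bfe\ra$. We need three facts.
\begin{itemize}
\item[(1)] $S$ is primitive on the $1$-spaces, so $N$ is maximal in $S$.
\item[(2)] $S_\bfe$ and $N$ have the same orbits on the $1$-spaces.
\item[(3)] $S$ is generated by the stabilizers $S_x$ with $x\in V^\#$.
\end{itemize}
For $\SL(n,q)$ and $\Sp(n,q)$, fact (1) is standard, and (3) holds because these groups are generated by transvections. In the linear case $S_\bfe$ is transitive on the $1$-spaces other than $\la\bfe\ra$. In the symplectic case, Witt's lemma shows that it is transitive on those of them inside $\bfe^\perp$ and on those outside. This gives (2).

The group $G_2(q)$ is simple, which gives (3). It is primitive on the $1$-spaces, with subdegrees $1$, $q(q+1)$, $q^3(q+1)$ and $q^5$ (see \cite{CK} and \cite[p.~72]{Kantor}). As $q$ is even, these are all coprime to $|N:S_\bfe|=q-1$, which gives (2).

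The next lemma is in the spirit of Tits' lemma on overgroups of a Sylow subgroup \cite[(1.6)]{Seitz}, but needs only (1)--(3).

\begin{lemma}\label{lem:line}
The cells are the sets $M\bfe$ with $1<M\le\FF_q^\times$.
\end{lemma}

\begin{proof}
A cell $P$ is a block for $S$. So $S_P$ is transitive on $P$ and contains $S_x$ for every $x\in P$. By (2), the set of $1$-spaces meeting $P$ is invariant under $N$ as well as under $S_P$.

If $P\not\subseteq\la\bfe\ra$, then $\la N,S_P\ra=S$ by (1), so $P$ meets every $1$-space. Then $S_P$ contains every $S_x$, and (3) gives $S_P=S$, a contradiction.

Thus $P\subseteq\la\bfe\ra$. The group $N$ induces the regular group $\FF_q^\times$ on $\la\bfe\ra\setminus\{0\}$, so $P=M\bfe$ for some $M\le\FF_q^\times$. Conversely, $M\bfe$ is an orbit of a normal subgroup of $\GammaL(n,q)$, and so it is a block for $G_0$.
\end{proof}

Choose $z\in S$ with $\bfe^z=-\bfe$. By Lemma~\ref{lem:additive}, $\lambda=1$ exactly when $M\cup\{0\}$ is a field. Both $H$ and $g:x\mapsto\bfe+x^z$ preserve $\la\bfe\ra$, so $\Ga_P$ is disconnected. This is row (g).

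\subsection{The remaining cases}

In case (iii), $u-1$ is odd. A cell would therefore give a proper subgroup of $S$ of index at most $(u-1)/3$, which is $5$ or $21$. The least index of a proper subgroup is $6$ in $A_6$, $7$ in $A_7$ and $28$ in $\PSU(3,3)$ \cite{Atlas}. So there is no cell.

In case (iv), the cells are the sets $\bfe^H$ with $G_{0,\bfe}<H<G_0$, by Section~\ref{ss:flag}. Each of the normal subgroups named in rows (h)--(j) has centre of order $2$. So $G_0$ has a central involution, which is $-1$ because $G_0$ is irreducible. Lemmas~\ref{lem:basic} and~\ref{lem:additive} now give $\lambda$. Finally, $u$ is an odd square, so $u\equiv1\pmod4$, and $\Ga_P$ is disconnected by Lemma~\ref{lem:parity}. This gives rows (h)--(j).

Together with Lemmas~\ref{lem:dict} and~\ref{lem:basic}, this proves Theorems~\ref{thm:graphs} and~\ref{thm:designs}.\qed

\end{document}
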